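\documentclass[11pt, leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Sobolev homeomorphisms with gradients of low rank\\ via a maximal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix a bounded open set $\Om\subset\R^n$ and an integer $2\leq m\leq n$. We give a short, self-contained proof of a theorem of Faraco, Mora-Corral and Oliva: there is a bi-H\"older homeomorphism of $\Om$ which fixes $\partial\Om$, is the gradient of a convex function, and has a derivative that lies in weak $L^m$ and has rank $m-1$ a.e. The proof iterates a single operation, which makes the $m$-th largest eigenvalue of the Hessian oscillate. The dyadic maximal inequality takes the place of staircase laminates.
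\end{abstract}

\section{Introduction}\label{se:intro}

Fix integers $2\leq m\leq n$ and a bounded open set $\Om\subset\R^n$. We are interested in how integrable the derivative of a Sobolev homeomorphism of $\Om$ can be when its rank is less than $m$ almost everywhere.

The first example is due to Hencl \cite{Hencl11}, who found, for each $p<n$, a homeomorphism in $W^{1,p}$ whose Jacobian vanishes a.e. \v{C}ern\'y \cite{Cerny11} sharpened the integrability, and bi-Sobolev maps and minors of lower order were treated in \cite{DoHeSc14,Cerny15}.

Two independent works then showed that the map can be the gradient of a convex function. For each $p<m$, Liu and Mal\'y \cite{LiMa16} obtained a strictly convex function in $W^{2,p}\cap C^{1,\alpha}$ whose Hessian has rank less than $m$ a.e. Faraco, Mora-Corral and Oliva \cite{FaMoOl18} reached the borderline space $L^{m,w}$, that is, weak $L^m$, with a H\"older estimate for the inverse map as well. They also proved that $L^{m,w}$ cannot be replaced by $L^m$. Their construction rests on the staircase laminates of \cite{Faraco03}.

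Later, Kleiner, M\"uller, Sz\'ekelyhidi and Xie \cite{KlMuSzXi24} developed a general theory of staircase laminates, which was extended in \cite{BuKaMaScVi26}. With it they simplified the construction of maps of low rank, by lowering the rank one unit at a time. The statement recovered in this way covers the rank, the boundary values and the weak integrability, but not injectivity or the convex potential.

Our purpose is to give an elementary proof of the whole of \cite[Theorem 1]{FaMoOl18}, in the following form.

\begin{thm}\label{th1}
For every $\delta>0$ and $\alpha\in(0,1)$ there is a convex function $u\in C^1(\R^n)$ for which $f=\nabla u$ has the following properties.
\begin{enumerate}[i)]
\item $f$ maps $\Om$ homeomorphically onto itself, and $f\in W^{1,1}(\Om,\R^n)$.
\item $f=\id$ in $\R^n\setminus\Om$, and in particular on $\partial\Om$.
\item $\rank Df=m-1$ a.e.\ in $\Om$.
\item $Df\in L^{m,w}(\Om,\R^{n\times n})$. More precisely,
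\[
|\{x\in\Om : |Df(x)|>t\}|\leq 8^m\binom{n}{m}|\Om|\,t^{-m},\qquad t>0 .
\]
\item $\|f-\id\|_{C^\alpha(\overline\Om)}<\delta$ and $\|f^{-1}-\id\|_{C^\alpha(\overline\Om)}<\delta$.
\end{enumerate}
\end{thm}

We start from $|x|^2/2$ and repeatedly add, on small cubes, a plane wave that makes the $m$-th largest eigenvalue $\lambda_m$ of the Hessian oscillate by up to half its value. The point of this rule is that, up to summable errors, the norm of the Hessian is controlled by the \emph{largest} of the past values of $\lambda_m$, rather than by their sum. Now $\lambda_m^m$ is at most the sum $S_m$ of the principal minors of order $m$, and the integral of $S_m$ over a cube is not affected by later waves. The weak $L^m$ estimate is therefore the weak $L^1$ estimate for a dyadic maximal function. There is one iteration, in place of the two nested ones of \cite{FaMoOl18}, and the intermediate ranks play no role. All the approximating maps are diffeomorphisms of $\R^n$, so no piecewise affine approximation, gluing lemma or degree theory is needed.

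The closest earlier construction is that of Liu and Mal\'y; we follow the account of it given by Liu, Mal\'y and Pakzad \cite[Sections 3--8]{LiMaPa18}. Smooth perturbations on finer and finer grids, the quantity $S_m$, the near conservation of its integrals, and H\"older estimates by interpolation all appear there. Their perturbation reduces the mean of $S_m^{p/m}$ by a fixed factor, so that the increments can be summed in $L^p$. Such a reduction is impossible for $p=m$. What we add is the bound by the largest past value of $\lambda_m$ and its combination with the maximal inequality. This reaches the endpoint and makes any decay estimate unnecessary.

The remaining ideas are also borrowed. The stopping argument is the usual proof of Doob's inequality \cite{Doob53}. The link between laminates and martingales is well known; see, e.g., \cite{BoSzVo13,Cassese25}. Localized plane waves are standard in convex integration, and so is the principle that strong convergence forces the limit into the set where no further oscillation is available; see \cite{Kirchheim03,MuSv03}.

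The paper is organized as follows.

Section \ref{se:sketch} explains the argument at the level of matrices, and Section \ref{se:notation} fixes the notation and recalls some textbook facts.

Section \ref{se:step} carries out one step of the construction. In Section \ref{se:sequence} we iterate it and prove the weak $L^m$ estimate.

In Section \ref{se:proof} we pass to the limit and obtain Theorem \ref{th1}.

\section{Sketch of the proof}\label{se:sketch}

This section serves only as motivation. Consider the random sequence of positive definite matrices
\[
X_0=I,\qquad X_{k+1}=X_k\pm\tfrac12\lambda_m(X_k)\,e_k\otimes e_k ,
\]
where $e_k$ is a unit eigenvector of $X_k$ for $\lambda_m(X_k)$ and the signs are chosen by independent tosses of a fair coin. Each step is a simple laminate, which multiplies one eigenvalue by $\frac12$ or $\frac32$ and keeps the others. For $n=m=2$, one always splits the smaller eigenvalue. We make three observations.

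First, $|X_{k+1}|\leq\max\{|X_k|,\frac32\lambda_m(X_k)\}$, and hence $\sup_k|X_k|\leq\frac32\sup_k\lambda_m(X_k)$.

Second, $S_m$ is affine in each eigenvalue, so $S_m(X_k)$ is a positive martingale with mean $\binom nm$. Since $\lambda_m^m\leq S_m$, Doob's inequality gives
\[
\mathbb{P}\Big(\sup_k\lambda_m(X_k)>t\Big)\leq\binom nm t^{-m}.
\]
Thus $\sup_k|X_k|$ is in weak $L^m$, and it is integrable because $m\geq2$.

Third, the martingale $X_k$ then converges almost surely and in $L^1$. Its increments have norm $\frac12\lambda_m(X_k)$ and must tend to zero, so the limit has rank less than $m$.

The actual proof repeats these observations with Hessians of smooth functions in place of $X_k$.

\section{General notation}\label{se:notation}

From now on $\Om$, $m$, $\alpha$ and $\delta$ are fixed. We write $|E|$ for the Lebesgue measure of a set $E$ and $\chi_E$ for its characteristic function. A \emph{dyadic cube} of side $2^{-j}$ is an open cube $2^{-j}(z+(0,1)^n)$ with $z\in\Z^n$. Any two dyadic cubes are nested or disjoint.

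The operator norm of a matrix $A$ is $|A|$. If $A$ is symmetric, its eigenvalues are listed in decreasing order, $\lambda_1(A)\geq\dots\geq\lambda_n(A)$. For symmetric $A$ and $B$, we write $A\geq B$ when $A-B$ is positive semidefinite, and we recall Weyl's inequality
\begin{equation}\label{eq:weyl}
|\lambda_i(A)-\lambda_i(B)|\leq|A-B|,\qquad i=1,\dots,n .
\end{equation}

Let $S_m(A)$ be the coefficient of $s^m$ in $\det(I+sA)$, that is, the $m$-th elementary symmetric function of the eigenvalues. Then $S_m(I)=\binom nm$ and
\begin{equation}\label{eq:Sm}
S_m(A)\geq\lambda_1(A)\cdots\lambda_m(A)\geq\lambda_m(A)^m\geq 0\qquad\text{if }A\geq0 .
\end{equation}
Moreover, $S_m$ is a null Lagrangian: if $U$ is open and bounded, $v\in C^\infty(\R^n)$ and $\phi\in C_c^\infty(U)$, then
\begin{equation}\label{eq:null}
\int_U S_m(D^2v+D^2\phi)=\int_U S_m(D^2v).
\end{equation}
Indeed, put $g_\tau=\id+s\nabla(v+\tau\phi)$. The rows of $\cof Dg_\tau$ are divergence free (Piola's identity, \cite[Section 8.1.4]{Evans10}), so $\frac{d}{d\tau}\int_U\det Dg_\tau=s\int_U\cof Dg_\tau:D^2\phi=0$. Comparing the coefficients of $s^m$ at $\tau=0$ and $\tau=1$ gives \eqref{eq:null}.

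For $\psi:E\to\R^n$, the norm $\|\psi\|_{C^\alpha(E)}$ is the sum of the supremum norm $\|\psi\|_\infty$ and the $\alpha$-H\"older seminorm. We omit $E$ when $E=\R^n$. As $|\psi(x)-\psi(y)|$ is bounded both by $2\|\psi\|_\infty$ and by $\Lip(\psi)|x-y|$, we have
\begin{equation}\label{eq:interp}
\|\psi\|_{C^\alpha}\leq\|\psi\|_\infty+(2\|\psi\|_\infty)^{1-\alpha}\Lip(\psi)^\alpha .
\end{equation}

Finally, we call $v\in C^\infty(\R^n)$ \emph{admissible} if $v-|x|^2/2$ has compact support in $\Om$ and $D^2v\geq cI$ in $\R^n$ for some $c>0$. In that case $D^2v$ is bounded and uniformly continuous, and $\nabla v$ is a bijection of $\R^n$ with a $c^{-1}$-Lipschitz inverse. To see the latter, note that $(\nabla v(x)-\nabla v(y))\cdot(x-y)\geq c|x-y|^2$, and that $x\mapsto v(x)-z\cdot x$ attains its minimum for every $z\in\R^n$.

\section{Approximation of a simple laminate by a smooth function}\label{se:step}

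The next result is the counterpart of the passage from $X_k$ to $X_{k+1}$.

\begin{prop}\label{pr:step}
Let $v$ be admissible and let $\ve>0$ satisfy $D^2v\geq6\ve I$ in $\R^n$. Let $\Q$ be a finite family of disjoint open cubes contained in $\Om$. For each $Q\in\Q$, let $A_Q$ be the mean of $D^2v$ over $Q$, and assume that $|D^2v-A_Q|\leq\ve$ in $Q$. Set
\[
\mu=\sum_{Q\in\Q}\lambda_m(A_Q)\chi_Q .
\]
Then there are $\phi_Q\in C_c^\infty(Q)$ such that $w=v+\sum_{Q\in\Q}\phi_Q$ is admissible and
\begin{enumerate}[(a)]
\item $|D^2w|\leq\max\{|D^2v|,2\mu\}+3\ve$ in $\R^n$,
\item $\lambda_{m-1}(D^2w)\geq\lambda_{m-1}(D^2v)-3\ve$ in $\R^n$,
\item $\int_\Om\mu\leq8\int_\Om|D^2w-D^2v|$,
\item $\|\nabla w-\nabla v\|_{C^\alpha}\leq\ve$ and $\|(\nabla w)^{-1}-(\nabla v)^{-1}\|_{C^\alpha}\leq\ve$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $Q\in\Q$. Write $\lambda=\lambda_m(A_Q)>0$, let $e$ be a unit eigenvector of $A_Q$ for $\lambda$, and take $\eta\in C_c^\infty(Q)$ with $0\leq\eta\leq1$ and $\int_Q\eta>\frac12|Q|$. For a large number $N$, common to the finitely many cubes, define
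\[
\theta(x)=\tfrac12\,\eta(x)\cos(Ne\cdot x),\qquad \phi_Q=-\lambda N^{-2}\,\theta .
\]
Then $|\theta|\leq\frac12$ and, uniformly in $Q$ as $N\to\infty$,
\begin{equation}\label{eq:wave}
\nabla\phi_Q=O(1/N),\qquad D^2\phi_Q=\theta\lambda\,e\otimes e+O(1/N).
\end{equation}
Hence, for $N$ large and all $x\in Q$,
\[
|D^2w(x)-B(x)|\leq2\ve,\qquad\text{where}\quad B(x)=A_Q+\theta(x)\lambda\,e\otimes e .
\]
The eigenvalues of $B(x)$ are those of $A_Q$, except that the $m$-th one has been multiplied by $1+\theta(x)\in[\frac12,\frac32]$. Since $A_Q\geq6\ve I$, it follows that
\[
B(x)\geq3\ve I,\qquad |B(x)|\leq\max\{|A_Q|,2\lambda\},\qquad\lambda_{m-1}(B(x))\geq\lambda_{m-1}(A_Q).
\]
By \eqref{eq:weyl} and $|D^2v-A_Q|\leq\ve$, these three inequalities give, in $Q$, the bound $D^2w\geq\ve I$, property (a) and property (b), respectively. The same conclusions hold outside the cubes, where $D^2w=D^2v$. In particular, $w$ is admissible.

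Next, by the Riemann--Lebesgue lemma,
\[
\int_Q|\theta|\geq\frac12\int_Q\eta(x)\cos^2(Ne\cdot x)\,dx\longrightarrow\frac14\int_Q\eta>\frac{|Q|}8 .
\]
So \eqref{eq:wave} yields $\int_Q|D^2\phi_Q|\geq\frac18\lambda|Q|$ for $N$ large, and (c) follows by summing over $Q$.

Finally, put $g=\nabla v$ and $h=\nabla w$. By (a), their Lipschitz constants are bounded independently of $N$, and both have $\ve^{-1}$-Lipschitz inverses. By \eqref{eq:wave}, $h-g\to0$ uniformly as $N\to\infty$. The same is true of $h^{-1}-g^{-1}$, because for $y=h(x)$,
\[
|h^{-1}(y)-g^{-1}(y)|=|g^{-1}(g(x))-g^{-1}(h(x))|\leq\ve^{-1}\|h-g\|_\infty .
\]
Thus \eqref{eq:interp} gives (d) for $N$ large.
\end{proof}

\section{Construction of the sequence and its integrability}\label{se:sequence}

Let $u_0=|x|^2/2$ and $j_{-1}=0$. Given an admissible $u_k$, choose $\ve_k>0$ with
\begin{equation}\label{eq:eps}
\ve_k\leq2^{-k-4}\min\{1,\delta\},\qquad D^2u_k\geq6\ve_kI\quad\text{in }\R^n .
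\end{equation}
By uniform continuity, there is an integer $j_k>j_{k-1}$ such that $D^2u_k$ oscillates by at most $\ve_k$ on each dyadic cube of side $2^{-j_k}$. Let $\Q_k$ be the finite family of those cubes that are contained in $\Om$. For $Q\in\Q_k$, let $A_Q$ be the mean of $D^2u_k$ over $Q$, so that
\begin{equation}\label{eq:osc}
|D^2u_k-A_Q|\leq\ve_k\quad\text{in }Q ,
\end{equation}
and set $\mu_k=\sum_{Q\in\Q_k}\lambda_m(A_Q)\chi_Q$. We define $u_{k+1}$ as the function $w$ given by Proposition \ref{pr:step} for $u_k$, $\ve_k$ and $\Q_k$. This completes the construction. Note that $\sum_{k\geq0}\ve_k\leq\frac18\min\{1,\delta\}$.

Let $Q\in\Q_k$ and $\ell\geq k$. Each cube of $\Q_\ell$ is contained in $Q$ or disjoint from it, so the restriction of $u_{\ell+1}-u_\ell$ to $Q$ belongs to $C_c^\infty(Q)$. Integration by parts and \eqref{eq:null} therefore give
\begin{equation}\label{eq:conserved}
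\int_QD^2u_\ell=|Q|A_Q,\qquad\int_QS_m(D^2u_\ell)=\int_QS_m(D^2u_k),\qquad Q\in\Q_k,\quad\ell\geq k .
\end{equation}
In the same way, \eqref{eq:null} with $U=\Om$ gives
\begin{equation}\label{eq:total}
\int_\Om S_m(D^2u_\ell)=\int_\Om S_m(I)=\binom nm|\Om|,\qquad\ell\geq0 .
\end{equation}

These identities yield a common majorant for all the Hessians.

\begin{lem}\label{le:max}
The function $G=\sup_k|D^2u_k|$ satisfies
\[
|\{x\in\Om:G(x)>t\}|\leq8^m\binom nm|\Om|\,t^{-m},\qquad t>0 .
\]
\end{lem}

\begin{proof}
Let $\Lambda=\sup_k\mu_k$. By Proposition \ref{pr:step}(a) and induction on $k$,
\[
|D^2u_k|\leq\max\{1,2\Lambda\}+3\sum_{i<k}\ve_i ,
\]
and hence $G\leq2+2\Lambda$.

Fix $s>0$ and $\ell\geq0$. Among the cubes $Q\in\Q_0\cup\dots\cup\Q_\ell$ with $\lambda_m(A_Q)>s$, select those that are maximal for inclusion. They are disjoint, and their union is $E_\ell=\{\max_{k\leq\ell}\mu_k>s\}$. If $Q\in\Q_k$ is selected, then \eqref{eq:weyl}, \eqref{eq:osc} and $A_Q\geq6\ve_kI$ show that
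\[
\lambda_m(D^2u_k)\geq\lambda_m(A_Q)-\ve_k\geq\tfrac12\lambda_m(A_Q)>s/2\quad\text{in }Q .
\]
By \eqref{eq:Sm} and \eqref{eq:conserved},
\[
(s/2)^m|Q|\leq\int_QS_m(D^2u_k)=\int_QS_m(D^2u_\ell).
\]
We sum over the selected cubes and use $S_m(D^2u_\ell)\geq0$ and \eqref{eq:total} to get $(s/2)^m|E_\ell|\leq\binom nm|\Om|$. Letting $\ell\to\infty$, we find
\[
|\{\Lambda>s\}|\leq2^m\binom nm|\Om|\,s^{-m}.
\]
If $t\geq4$, then $\{G>t\}\subset\{\Lambda>t/4\}$ and the claimed bound follows. If $t<4$, that bound is at least $|\Om|$.
\end{proof}

\section{Proof of the theorem}\label{se:proof}

It remains to let $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $f_k=\nabla u_k$, so that $f_0=\id$. By Proposition \ref{pr:step}(d) and \eqref{eq:eps}, the maps $f_k$ and $f_k^{-1}$ converge uniformly in $\R^n$ to continuous maps $f$ and $g$ with
\[
\|f-\id\|_{C^\alpha}\leq\delta/8,\qquad\|g-\id\|_{C^\alpha}\leq\delta/8 .
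\]
Passing to the limit in $f_k\circ f_k^{-1}=f_k^{-1}\circ f_k=\id$, we see that $f$ is a homeomorphism of $\R^n$ with inverse $g$. Like every $f_k$, it is the identity outside $\Om$, and so $f(\Om)=\Om$. The convex functions $u_k$ agree outside $\Om$ and their gradients converge uniformly. Hence they converge to a convex function $u\in C^1(\R^n)$ with $\nabla u=f$. This proves ii), v) and the first half of i).

Since $m\geq2$ and $\Om$ is bounded, Lemma \ref{le:max} implies that $G\in L^{3/2}(\Om)$. Thus $Df_k=D^2u_k$ is bounded in $L^{3/2}(\Om)$. Consequently $f\in W^{1,3/2}(\Om,\R^n)$, which completes i), and $Df_k\rightharpoonup Df$ weakly in $L^{3/2}(\Om)$. Letting $\ell\to\infty$ in the first identity of \eqref{eq:conserved}, we obtain
\[
A_Q=\frac1{|Q|}\int_QDf,\qquad Q\in\bigcup_k\Q_k .
\]
Almost every $x\in\Om$ lies in a cube $Q_k(x)\in\Q_k$ for all large $k$, and these cubes shrink to $x$. By Lebesgue's differentiation theorem, $A_{Q_k(x)}\to Df(x)$ for a.e.\ $x\in\Om$. In view of \eqref{eq:osc} and \eqref{eq:weyl},
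\[
D^2u_k\to Df\quad\text{and}\quad\mu_k\to\lambda_m(Df)\qquad\text{a.e.\ in }\Om .
\]
In particular, $Df$ is symmetric and positive semidefinite, and $|Df|\leq G$, a.e.\ in $\Om$. So iv) follows from Lemma \ref{le:max}.

Finally, Fatou's lemma, Proposition \ref{pr:step}(c) and dominated convergence, with majorant $2G$, give
\[
\int_\Om\lambda_m(Df)\leq\liminf_{k\to\infty}\int_\Om\mu_k\leq8\lim_{k\to\infty}\int_\Om|D^2u_{k+1}-D^2u_k|=0 .
\]
Hence $\lambda_m(Df)=\dots=\lambda_n(Df)=0$ a.e.\ in $\Om$. On the other hand, Proposition \ref{pr:step}(b) gives $\lambda_{m-1}(Df)\geq1-3\sum_k\ve_k>\frac12$ a.e.\ in $\Om$. This proves iii).
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BoSzVo13}
{\sc N.~Boros, L.~Sz\'ekelyhidi, Jr., and A.~Volberg}, {\em Laminates meet Burkholder functions}, J. Math. Pures Appl. (9), 100 (2013), pp.~687--700.

\bibitem{BuKaMaScVi26}
{\sc I.~Buchowiec, P.~Kamthorntaksina, K.~Mazowiecka, A.~Schikorra, and A.~Vincent}, {\em A remark on staircase laminates in restricted sets}, arXiv:2602.16407 (2026).

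\bibitem{Cassese25}
{\sc G.~Cassese}, {\em Martingales, laminates and minimal Korn inequalities}, arXiv:2512.02784 (2025).

\bibitem{Cerny11}
{\sc R.~\v{C}ern\'y}, {\em Homeomorphism with zero Jacobian: sharp integrability of the derivative}, J. Math. Anal. Appl., 373 (2011), pp.~161--174.

\bibitem{Cerny15}
{\sc R.~\v{C}ern\'y}, {\em Bi-Sobolev homeomorphism with zero minors almost everywhere}, Adv. Calc. Var., 8 (2015), pp.~1--30.

\bibitem{DoHeSc14}
{\sc L.~D'Onofrio, S.~Hencl, and R.~Schiattarella}, {\em Bi-Sobolev homeomorphism with zero Jacobian almost everywhere}, Calc. Var. Partial Differential Equations, 51 (2014), pp.~139--170.

\bibitem{Doob53}
{\sc J.~L. Doob}, {\em Stochastic processes}, Wiley, New York, 1953.

\bibitem{Evans10}
{\sc L.~C. Evans}, {\em Partial differential equations}, 2nd ed., American Mathematical Society, Providence, RI, 2010.

\bibitem{Faraco03}
{\sc D.~Faraco}, {\em Milton's conjecture on the regularity of solutions to isotropic equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 20 (2003), pp.~889--909.

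\bibitem{FaMoOl18}
{\sc D.~Faraco, C.~Mora-Corral, and M.~Oliva}, {\em Sobolev homeomorphisms with gradients of low rank via laminates}, Adv. Calc. Var., 11 (2018), pp.~111--138; arXiv:1603.04047.

\bibitem{Hencl11}
{\sc S.~Hencl}, {\em Sobolev homeomorphism with zero Jacobian almost everywhere}, J. Math. Pures Appl. (9), 95 (2011), pp.~444--458.

\bibitem{Kirchheim03}
{\sc B.~Kirchheim}, {\em Rigidity and geometry of microstructures}, Lecture Notes 16, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2003.

\bibitem{KlMuSzXi24}
{\sc B.~Kleiner, S.~M\"uller, L.~Sz\'ekelyhidi, Jr., and X.~Xie}, {\em Rigidity of Euclidean product structure: breakdown for low Sobolev exponents}, arXiv:2403.20265 (2024).

\bibitem{LiMa16}
{\sc Z.~Liu and J.~Mal\'y}, {\em A strictly convex Sobolev function with null Hessian minors}, Calc. Var. Partial Differential Equations, 55 (2016), Art.~58.

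\bibitem{LiMaPa18}
{\sc Z.~Liu, J.~Mal\'y, and M.~R. Pakzad}, {\em Approximation by mappings with singular Hessian minors}, Nonlinear Anal., 176 (2018), pp.~209--225; arXiv:1710.09492.

\bibitem{MuSv03}
{\sc S.~M\"uller and V.~\v{S}ver\'ak}, {\em Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. (2), 157 (2003), pp.~715--742.

\end{thebibliography}
}

\end{document}
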